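\documentclass[11pt]{article} 
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Strings of Stark resonances in the limit of small field for every potential in dimension $d\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $-\Delta+V+fx_1$ in dimension $d\ge2$ as $f\downarrow0$, for an arbitrary nonzero real bounded potential of compact support. Infinitely many strings of resonances run along the positive real axis and along the line $\arg z=-2\pi/3$. We compute them, show that their depths are quantized, and bound the number of strings up to a given depth from above and below independently of $V$. Up to a logarithmic factor, at least $f^{-2+1/d}$ resonances lie near each point of the second line.
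\end{abstract}

\tableofcontents

\section{Introduction}

Our goal is to find the resonances of $H_f=-\Delta+V(x)+fx_1$ in $L^2(\mathbb R^d)$, $d\ge2$, when the field strength $f>0$ is small. We ask of $V$ only that it be real, bounded, compactly supported and not zero almost everywhere. For $d=1$ Froese and Herbst \cite{FH} proved that one string of resonances runs along the positive real axis and another along the line $\arg z=-2\pi/3$, and they computed both in terms of a reflection coefficient. For $d\ge2$ they obtained a resonance-free region and an operator equation for the resonances, but left existence open. Related work treats the instability of pre-existing resonances \cite{HR}, high energy in one dimension \cite{K1,K2}, and shape resonances in a semiclassical limit \cite{Ka}. Results valid for every potential are hard to obtain even without a field. There the maximal growth of the counting function is known for generic potentials \cite{CH,Cu}, while a complex potential may have no resonances at all \cite{C}.

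\vspace{.1in}

By resonances we mean the poles of the cut-off resolvent of $H_f$, continued from the upper half plane and counted with multiplicity. Put $k=\sqrt z$ and $\Lambda=\log(1/f)$. We prove the following for every $V$ as above.

\begin{flushleft}
1) Along each of the two lines there are infinitely many strings of resonances. Away from discrete sets of energies they are given by
$$k=k_n-\frac{if}{4k_n^2}\Big[\Big(\nu_j+\frac{d-1}{2}\Big)\Lambda-\log a_j(k_n^2)\Big]+o(f),\qquad k_n^3=\frac{3\pi f(2n+1)}{4}.$$
The exponents $0\le\nu_1\le\nu_2\le\cdots$ are integers or half-integers, and there are no other resonances at these depths. This is Theorem \ref{strings} in Section \ref{secstrings}.\\
\vspace{.1in}

2) For each integer $L\ge1$ the number $P(L)$ of strings with $\nu_j\le L$ satisfies
$$\frac13\binom{L+d-2}{d-1}\le P(L)\le 2\binom{L+d-1}{d-1}.$$
In particular $\nu_1\le1$. It equals $\binom{L+d-1}{d-1}$ if $V$ does not change sign, and also for $gV$ when the real coupling $g$ avoids a countable set. This is Theorem \ref{count} in Section \ref{secrefl}.\\
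\vspace{.1in}

3) Every open set meeting the line $\arg z=-2\pi/3$ contains at least $cf^{-2+1/d}\Lambda^{3-4d}$ resonances for all small $f$. In one dimension the number is of order $f^{-1}$. This is Theorem \ref{many} in Section \ref{secmany}.
\end{flushleft}

The lower bound in 2) is a second order effect. It fails in the Born approximation, since $V$ can have any finite number of vanishing moments in the directions transverse to the field. It comes from an identity, Proposition \ref{identity}, which shows that a combination of energy and field derivatives of the backscattering amplitude has a definite sign. Logarithmic strings are familiar from diffraction \cite{HW}, and we borrow from \cite{DMW} the idea of reading them off a Newton polygon. The duality argument in the Appendix is of the kind used in \cite{RS}. We have not obtained the exact order of the number of resonances for every $V$; Section \ref{remarks} says what is missing.

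\section{The resonance condition}

Write $x=(x_1,x')$, $H=-\Delta+V$ and $H_{0,f}=H_f-V$. Fix a ball $B=\{|x|<b\}$ containing the support of $V$. Operators are compressed to $L^2(B)$ unless we say otherwise, and $s_1\ge s_2\ge\cdots$ denote singular values. Let $\mathcal P_L$ be the space of real polynomials in $x'$ of degree at most $L$, and let $N_L=\binom{L+d-1}{d-1}$ be its dimension. Constants $c,C>0$ do not depend on $f$, which is always small.

The compression of $(H_{0,f}-z)^{-1}$ continues from $\im z>0$ to an entire function $R^+(z)$. The resonances are the points where $1+VR^+(z)$ is not invertible, with the Gohberg--Sigal multiplicity \cite[Appendix C]{DZ}. We work in the sectors
$$S_0=\{|\arg z|<\pi/6\},\qquad S_1=\{-7\pi/6<\arg z<-\pi/2\},$$
where we set
$$k=|z|^{1/2}e^{i(\arg z)/2},\qquad \kappa=ik,\qquad \lambda=f^{(d-1)/2}e^{4ik^3/3f}.$$

\begin{lemma}\label{split}
In each sector $R^+=R_f+\lambda J_f$ with $R_f$ and $J_f$ holomorphic in $z$. The following hold locally uniformly.
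\begin{enumerate}
\item[(i)] $R_f\sim\sum_{q\ge0} f^qR_q$ in norm. Continued from $S_0$ through the upper half plane to $z<0$, the $R_q$ agree with those of $S_1$. There $R_0$ and $R_1$ are the compressions of $(-\Delta-z)^{-1}$ and $-(-\Delta-z)^{-1}x_1(-\Delta-z)^{-1}$.
\item[(ii)] $J_f\sim\sum_{q\ge0} f^qJ_q$ in trace norm. The operator $J_q$ has finite rank and kernel
$$(2k)^{-1}(8\pi\kappa)^{-(d-1)/2}e^{-\kappa(x_1+y_1)}P_q(x,y,1/\kappa).$$
The polynomials $P_q$ are the same in both sectors, and $P_0=1$.
\item[(iii)] $R_q(-x,-y)=(-1)^qR_q(x,y)$ and $P_q(-x,-y,-1/\kappa)=(-1)^qP_q(x,y,1/\kappa)$.
\item[(iv)] $s_j(J_f)\le C\exp(-cj^{1/(d-1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Avron--Herbst formula \cite{AH} says that $e^{-itH_{0,f}}=K(it)$, where
$$K(s)=e^{f^2s^3/12}e^{-fsx_1/2}e^{s\Delta}e^{-fsx_1/2}.$$
The heat kernel continues the compression of $K(s)$ to all $s\ne0$ on the logarithmic cover. Rotating the contour in the Laplace transform gives
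$$R^+(z)=\int_0^{\infty e^{i\pi/3}}e^{sz}K(s)\,ds .$$
Define $R_f$ by the same integral along another path. In $S_1$ use the ray $\arg s=-\pi/4$. In $S_0$ use $[0,1]$, followed by the upper half of the unit circle and the ray from $-1$ to $-\infty$. On the unbounded part of either path $\re s^3\le0$ and $\re sz\le-c|s|$. We may therefore expand in $f$ under the integral. The coefficients are continued in $z$ by rotating the path, and for $z<0$ it can be taken to be the positive axis. This gives (i), and the first part of (iii) follows from the form of $K$.

With $s=2\sigma/f$ the kernel of $R^+-R_f$ is
\begin{equation}\label{saddle}
\frac2f\int\Big(\frac{8\pi\sigma}{f}\Big)^{-d/2}\exp\Big(\frac2f\Big(z\sigma+\frac{\sigma^3}3\Big)-\sigma(x_1+y_1)-\frac{f(x-y)^2}{8\sigma}\Big)d\sigma .
\end{equation}
For $\sigma=\kappa+\tau$ we have $2(z\sigma+\sigma^3/3)=4ik^3/3+2(\kappa\tau^2+\tau^3/3)$. We let the contour come in along $\arg\tau=-5\pi/12$ in $S_1$, or along $\arg\tau=13\pi/12$ in $S_0$, and leave along $\arg\tau=\pi/3$. These rays avoid $\sigma=0$, and on them $\re(\kappa\tau^2+\tau^3/3)\le-c(|\tau|^2+|\tau|^3)$. Laplace's method gives the expansion in (ii), uniformly for $x,y$ in compact subsets of $\mathbb C^d$, and hence in trace norm. The exponent in (\ref{saddle}) is unchanged when $\sigma,f,x,y$ all change sign, which gives the rest of (iii).

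The kernel of $J_f$ is entire in $x$, locally bounded uniformly in $f$, and annihilated by $H_{0,f}-z$. The Taylor polynomial of degree $n$ of a solution of this equation is determined by the at most $2N_n$ coefficients of degree $0$ or $1$ in $x_1$. Hence $s_{2N_n+1}(J_f)\le C2^{-n}$, which is (iv).
\end{proof}

Let $T_f=(1+VR_f)^{-1}V$. Its limit $T_0$ is $V-V(H-z)^{-1}V$ in $S_1$, and is the continuation of this operator from the upper half plane in $S_0$. Away from the poles of $T_0$ we have $1+VR^+=(1+VR_f)(1+\lambda T_fJ_f)$ with the first factor invertible. So on compact sets free of these poles the resonances are the zeros of
\begin{equation}\label{D}
D=\det(1+\lambda T_fJ_f)=\sum_{p\ge0}c_p(z,f)\lambda^p,\qquad c_p=\tr\wedge^p(T_fJ_f).
\end{equation}
By Lemma \ref{split}, $c_p\sim\sum_q c_{p,q}(z)f^q$ with meromorphic coefficients. Also $|c_p|$ is at most the $p$th elementary symmetric function of the singular values of $T_fJ_f$. Thus (iv) and (ii) give, for every $m$ and some $r=r(m)$,
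\begin{equation}\label{cbounds}
|c_p|\le C^p\exp(-cp^{d/(d-1)}),\qquad |c_p|\le C_m^pf^{m(p-r)}\quad(p\ge r).
\end{equation}

More can be said on the negative axis in $S_1$. For $i=0,1$ and $\xi\in\mathbb C^{d-1}$ let $u^i_\xi=e^{i\xi\cdot x'}y_i(x_1)$. Here $y_i''=(\xi^2-z+fx_1)y_i$, with Cauchy data $(1,0)$ and $(0,1)$ at $x_1=0$. These functions are entire in $\xi$ and $z$. For $z=-E$ with $E>\|V\|_\infty$ and real $\xi$ put
$$e_\xi=e^{i\xi\cdot x'}\frac{\Ai(f^{-2/3}(E+\xi^2+fx_1))}{\Ai(f^{-2/3}(E+\xi^2))}=u^0_\xi+m_f(E+\xi^2)u^1_\xi,$$
where $m_f(\mu)=f^{1/3}(\Ai'/\Ai)(f^{-2/3}\mu)$. At these points $R_f=(R^+)^*$ is the boundary value of the resolvent from below. Stone's formula, in the form given in \cite[Section 8]{FH}, then reads
$$J_f=i\Gamma\Gamma^*,\qquad \Gamma g=\int e_\xi\,g(\xi)\,d\rho(\xi),$$
where $\Gamma$ acts on $L^2(d\rho)$ and $d\rho=(2\pi)^{2-d}f^{-1/3}\lambda^{-1}\Ai(f^{-2/3}(E+\xi^2))^2d\xi$.

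The Airy asymptotics \cite[10.4.59, 10.4.61]{AS} give $\|e_\xi\|\le Ce^{C|\xi|}$ and
\begin{equation}\label{rho}
\frac{d\rho}{d\xi}\le Cf^{-(d-1)/2}e^{-c\xi^2/f},\qquad \frac{d\rho}{d\xi}\ge cf^{-(d-1)/2}\quad\text{if }|\xi|\le\sqrt f .
\end{equation}
With $\eta=\sqrt{E+\xi^2}$ they also give, uniformly for complex $\xi$ near $0$,
\begin{equation}\label{eexp}
e_\xi=\Big(1-\frac{fx_1^2}{4\eta}-\frac{fx_1}{4\eta^2}\Big)e^{-\eta x_1+i\xi\cdot x'}+O(f^2)=(1-f\eta\,\partial_E^2)e^{-\eta x_1+i\xi\cdot x'}+O(f^2).
\end{equation}

Set $\A=\Gamma^*T_f\Gamma$. The nonzero eigenvalues of $T_fJ_f$ are those of $i\A$. Since $V$ is real,
$$T_f-T_f^*=\lambda T_fJ_fT_f^*=\lambda T_f^*J_fT_f,$$
and so $\A-\A^*=i\lambda\A\A^*=i\lambda\A^*\A$. Thus $\A$ is normal, and \emph{the moduli of the eigenvalues of $T_fJ_f$ are the singular values of $\A$}.

\begin{lemma}\label{exponents}
There are $0\le\nu_1\le\nu_2\le\cdots$ in $\frac12\mathbb Z\cup\{\infty\}$ such that $s_j(\A)\asymp f^{\nu_j}$ for all $E>\|V\|_\infty$ outside a countable set. If $\nu_j=\infty$ this means $s_j(\A)=O(f^\infty)$. We have $\nu_{2N_L+1}\ge L+1$.

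Put $\Sigma_p=\nu_1+\dots+\nu_p$. In $S_1$, $c_{p,q}\equiv0$ for $q<\Sigma_p$, and $c_{p,\Sigma_p}\not\equiv0$ if $\nu_p<\nu_{p+1}$. The same holds in $S_0$ with the exponents belonging to the potential $V(-x)$.
\end{lemma}

\begin{proof}
Take $E$ such that $c_{p,q}(-E)\neq0$ whenever $c_{p,q}\not\equiv0$. Replacing $e_\xi$ by its Taylor polynomial of degree $L$ in $\xi$ and using (\ref{rho}) gives, in Hilbert--Schmidt norm,
\begin{equation}\label{gammaL}
\Gamma=\Gamma_L+O(f^{(L+1)/2}),\qquad\operatorname{rank}\Gamma_L\le N_L .
\end{equation}
Hence $\sum_{j>2N_L}s_j(\A)=O(f^{L+1})$ for every $L$. It follows that $\tr\wedge^p(\A^*\A)$ is comparable to $(s_1\cdots s_p)^2$ up to $O(f^\infty)$. But this trace equals $\tr\wedge^p(-T_f^*J_fT_fJ_f)$, which has an expansion in integer powers of $f$. This defines the $\nu_j$ and shows that $\nu_{2N_L+1}\ge L+1$.

Now $c_p$ is the $p$th elementary symmetric function of eigenvalues of moduli $s_j(\A)$. So $c_p=O(f^{\Sigma_p})$, and if $\nu_p<\nu_{p+1}$ one term dominates and $|c_p|\asymp f^{\Sigma_p}$. Thus $\Sigma_p$ is the greatest convex minorant of $p\mapsto\min\{q:c_{p,q}\not\equiv0\}$. In particular it does not depend on $E$.

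Finally continue $c_{p,q}$ from $S_0$ through the upper half plane to $z=-E$, where $\kappa$ becomes $-\sqrt E$. By Lemma \ref{split}(i)--(iii) the result is a nonzero constant times the coefficient $c_{p,q}$ in $S_1$ for the potential $V(-x)$.
\end{proof}

\section{Non-vanishing of the reflection matrix}\label{secrefl}

Nothing so far excludes $\nu_j=\infty$. To bound the exponents we examine the Taylor coefficients of the scattering amplitude at the backward direction.

Let $\eta=\sqrt{E-\Delta_{x'}}$ now act on $\mathcal P_L$, where its power series terminates. For $p\in\mathcal P_L$ put
$$v_p=e^{-x_1\eta}p=p(-i\partial_\xi)\,e^{-x_1\sqrt{E+\xi^2}+i\xi\cdot x'}\big|_{\xi=0}.$$
Dots and primes denote derivatives in $E$ with the polynomials held fixed. Then
\begin{equation}\label{vder}
\partial_1v_p=-v_{\eta p},\qquad \dot v_{\eta p}=-\tfrac12x_1v_p,\qquad \ddot v_{\eta^2p}=\tfrac14x_1^2v_p-\tfrac12\dot v_p .
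\end{equation}
Let $R=(H+E)^{-1}$ on $L^2(\mathbb R^d)$ and $T=T_0=V-VRV$. Lemma \ref{split}(i) gives $T_f=T+fVRx_1RV+O(f^2)$. By (\ref{eexp}),
$$v_p^f:=p(-i\partial_\xi)e_\xi\big|_{\xi=0}=v_p-f\ddot v_{\eta p}+O(f^2).$$
Therefore $(v_p^f,T_fv_q^f)=M(p,q)+fM_1(p,q)+O(f^2)$, with the real symmetric forms
\begin{align*}
M(p,q)&=(v_p,Tv_q),\\
M_1(p,q)&=(RVv_p,x_1RVv_q)-(\ddot v_{\eta p},Tv_q)-(v_p,T\ddot v_{\eta q}).
\end{align*}
We call $M$ the reflection matrix.

\begin{proposition}\label{identity}
Let $\theta_p=\partial_1RVv_p-RV\partial_1v_p$. Then
\begin{equation}\label{id}
2M_1(\eta p,p)+M''(\eta p,\eta p)-\tfrac12M'(p,p)=-2(\theta_p,R\theta_p).
\end{equation}
If $E$ is large enough, depending on $L$ and $V$, the right side is negative for every nonzero $p\in\mathcal P_L$.
\end{proposition}

\begin{proof}
Write $x,\partial$ for $x_1,\partial_1$, and put $v=v_p$, $\tilde v=v_{\eta p}$, $w=RVv$ and $\tilde w=RV\tilde v$. Thus $\theta_p=\partial w+\tilde w$. Using (\ref{vder}), $T'=VR^2V$ and $T''=-2VR^3V$, we find
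\begin{align*}
2M_1(\eta p,p)&=2(\tilde w,xw)-\tfrac12(x^2v,Tv)+(\dot v_p,Tv)-2(\tilde v,T\ddot v_{\eta p}),\\
M''(\eta p,\eta p)&=2(\ddot v_{\eta p},T\tilde v)+\tfrac12(xv,Txv)-2(RVxv,\tilde w)-2(\tilde w,R\tilde w),\\
-\tfrac12M'(p,p)&=-(\dot v_p,Tv)-\tfrac12\|w\|^2 .
\end{align*}
The terms with dots cancel in the sum. We have $[x,R]=-2R\partial R$ and $[x,[x,R]]=8R\partial R\partial R+2R^2$. Since $x$ commutes with $V$,
\begin{align*}
\tfrac12(xv,Txv)-\tfrac12(x^2v,Tv)&=\tfrac14(Vv,[x,[x,R]]Vv)=-2(\partial w,R\partial w)+\tfrac12\|w\|^2,\\
2(\tilde w,xw)-2(RVxv,\tilde w)&=2(\tilde w,[x,R]Vv)=-4(\tilde w,R\partial w).
\end{align*}
Adding gives (\ref{id}).

Suppose $\theta_p=0$. Then both $u=v-w$ and $\partial u=\partial v-RV\partial v$ are annihilated by $H+E$. Differentiating the equation for $u$ shows that $\partial(Vu)=V\partial u$ as distributions. With $\kappa=\sqrt E$ the function $U=e^{\kappa x}u$ therefore satisfies
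$$\partial(VU)=V\partial U,\qquad U=e^{\kappa x}v-GVU,\qquad G=e^{\kappa x}(-\Delta+E)^{-1}e^{-\kappa x}.$$
After Fourier transformation in $x'$, $G$ is convolution in $x_1$ with $g(t)=(2\mu)^{-1}e^{\kappa t-\mu|t|}$, where $\mu=\sqrt{E+\xi^2}\ge\kappa$. We have $\|g\|_\infty\le1/2\kappa$ and $\|g'\|_1\le1/\kappa$. So $G$ and $\partial G$ have norm $O(1/\kappa)$ on $L^2(B)$. Also $e^{\kappa x}v=p+O(1/\kappa)$ in $C^1(B)$ for bounded $p$.

Suppose now that $\theta_p=0$ for a sequence $E\to\infty$ and normalized polynomials converging to $p_\infty\ne0$. Then $U\to p_\infty$ and $\partial U\to0$ in $L^2(B)$, so $\partial(Vp_\infty)=0$. Compact support forces $Vp_\infty=0$, and hence $V=0$ almost everywhere, a contradiction.
\end{proof}

\begin{theorem}\label{count}
Let $P(L)=\#\{j:\nu_j\le L\}$. For every integer $L\ge1$,
$$\tfrac13N_{L-1}\le P(L)\le2N_L .$$
In particular all $\nu_j$ are finite, $\nu_j\to\infty$ and $\nu_1\le1$. If $V$ does not change sign, the $\nu_j$ are integers and $P(L)=N_L$ for all $L\ge0$. For arbitrary $V$ the same is true of $gV$ for all but countably many $g\in\mathbb R$.
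\end{theorem}

\begin{proof}
The upper bound is in Lemma \ref{exponents}. For the lower bound choose $\chi\in C_0^\infty(|\xi|<1)$ with integral one and vanishing moments of orders $1,2,3$. For $p\in\mathcal P_L$ define $g_p$ by
$$g_p\,d\rho=p(i\partial_\xi)\big[f^{-(d-1)/2}\chi(\xi/\sqrt f)\big]d\xi.$$
Then $\Gamma g_p=v_p^f+O(f^2)$, and $\|g_p\|\le Cf^{-L/2}$ by (\ref{rho}). Hence
\begin{equation}\label{compress}
s_j(\A)\ge cf^L\,s_j\big(M+fM_1+O(f^2)\big),\qquad j\le N_L,
\end{equation}
where the forms are regarded as matrices on $\mathcal P_L$.

Take $E$ as in Lemma \ref{exponents} and Proposition \ref{identity}, and such that the rank $r_0$ of $M$ is constant nearby. Let $\mathcal K=\ker M$. Let $r_1$ be the rank of $M_1$ on $\mathcal K\times\mathcal K$, and let $\mathcal K_1\subset\mathcal K$ be the null space of this restriction. On a complement of $\mathcal K_1$ the form $M+fM_1+O(f^2)$ has an inverse of norm $O(1/f)$. So (\ref{compress}) gives $P(L+1)\ge r_0+r_1$.

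Each $q\in\mathcal K$ extends to a smooth family with $M(E)q(E)=0$. Differentiating twice gives
$$M'q=-Mq',\qquad M'(q,q)=0,\qquad M''(q,q)=-2M'(q',q).$$
By the first relation $\mathcal K_2=\{q\in\mathcal K:M'q=0\}$ has codimension at most $2r_0$ in $\mathcal P_L$. If $p\in\mathcal K_1$ and $\eta p\in\mathcal K_2$, all three terms on the left of (\ref{id}) vanish, so $p=0$. Since $\eta$ is invertible, $N_L\le(r_0+r_1)+2r_0\le3P(L+1)$. This is the lower bound.

Let $l_j=\min\{L:N_L\ge j\}$. Suppose that for each $L$ the determinant of $M$ on $\mathcal P_L$ is not identically zero in $E$. Then (\ref{compress}) gives $\nu_j\le l_j$. On the other hand $s_j(\Gamma)\le Cf^{l_j/2}$ by (\ref{gammaL}). Horn's inequality
$$\prod_{j\le p}s_j(\A)\le\|T_f\|^p\prod_{j\le p}s_j(\Gamma)^2$$
then gives $\Sigma_p\ge l_1+\dots+l_p$. Thus $\nu_j=l_j$ for all $j$, and it remains to verify the supposition in the two stated cases.

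If $\pm V\ge0$ then $\pm T\ge|V|/2$ for large $E$. So $M$ is definite, because $v_p$ is real analytic and not zero.

For the potential $gV$ fix $E=1$. Then $\det M$ is meromorphic in $g$, and we claim that it is nonzero for $\im g\ne0$. For a complex polynomial $p\neq0$ put $\phi=(1+gVR_0)^{-1}Vv_p\ne0$ and $u=v_p-gR_0\phi$. Then $\phi=Vu$ and
$$g^{-1}(v_p,Tv_p)=(u,Vu)+\bar g\,(R_0\phi,\phi),$$
which is not real. This proves the claim, so each $L$ excludes at most countably many $g$.
\end{proof}

\section{Resonances near the positive real axis and the line $\arg z=-2\pi/3$}\label{secstrings}

Let $\ell$ be one of the two half lines, without the origin. We use the exponents $\nu_j$ of $V$ when $\ell\subset S_1$, and those of $V(-x)$ when $\ell\subset S_0$. Theorem \ref{count} applies to both. Fix an integer $L\ge1$ and put $P=P(L)$.

Let $b_p=c_{p,\Sigma_p}$ if $\Sigma_p$ is an integer, and $b_p=0$ otherwise. Suppose $\nu_j$ takes a given value for exactly the indices $p_0<j\le p_1$, with $p_1\le P$. By Lemma \ref{exponents}, $b_{p_0}$ and $b_{p_1}$ do not vanish identically. Define the functions $a_j(z)$ for these indices by
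$$\sum_{p=p_0}^{p_1}b_p(z)\mu^{p-p_0}=b_{p_0}(z)\prod_{j=p_0+1}^{p_1}(1+a_j(z)\mu).$$
Outside a discrete subset of the sector, $T_0$ is regular and $a_1,\dots,a_P$ can locally be chosen holomorphic and nonzero. Let $U$ be a small disk centered on $\ell$ such that this holds near $\overline U$, and fix branches of $\log a_j$ there. Let $k_n$ be the root of $k_n^3=3\pi f(2n+1)/4$ with $\arg k_n=0$ or $\arg k_n=-\pi/3$, according to the line.

\begin{theorem}\label{strings}
For small $f$ consider the resonances $z=k^2$ in $U$ with
\begin{equation}\label{region}
\re\frac{4ik^3}{3}\le\Big(L+\frac{2d-1}{4}\Big)f\Lambda .
\end{equation}
Counted with multiplicity, they can be labelled by distinct pairs $(j,n)$ with $1\le j\le P$ so that
$$k=k_n-\frac{if}{4k_n^2}\Big[\Big(\nu_j+\frac{d-1}{2}\Big)\Lambda-\log a_j(k_n^2)\Big]+O(f^{1+\delta}),\qquad\delta=\frac1{5P}.$$
Every pair with $k_n^2$ in a fixed compact subset of $U$ occurs.
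\end{theorem}

\begin{proof}
Condition (\ref{region}) says that $|\lambda|\le f^{-L-1/4}$. We compare $D$ with
$$D_0=\prod_{j\le P}(1+a_jf^{\nu_j}\lambda),\qquad\text{and put}\qquad \Pi=\prod_{j\le P}(1+f^{\nu_j}|\lambda|).$$
For $p\le P$ the coefficient of $\lambda^p$ in both $D$ and $D_0$ is $f^{\Sigma_p}(b_p+O(f^{1/2}))$, and $f^{\Sigma_p}|\lambda|^p\le\Pi$. For each fixed $p>P$ we have $\Sigma_p\ge\Sigma_P+(p-P)(L+\frac12)$, so $|c_p\lambda^p|\le Cf^{1/4}\Pi$. The second bound in (\ref{cbounds}) with $m=L+1$ shows that the terms beyond some fixed $p$ add up to $O(f)$. Hence
$$|D-D_0|\le Cf^{1/4}\Pi$$
in the region (\ref{region}), on a neighborhood of $\overline U$.

The $j$th factor of $D_0$ vanishes when
$$\frac{4ik^3}{3f}=\Big(\nu_j+\frac{d-1}2\Big)\Lambda-\log a_j(k^2)+(2n+1)\pi i .$$
By the contraction principle this equation has one solution near $k_n$, given by the stated formula with error $O(f^2\Lambda^2)$. These zeros lie well inside (\ref{region}), and for fixed $j$ they are at least $cf$ apart.

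Surround each zero by a disk of radius $f^{1+\delta}$. The logarithmic derivative of $a_j\lambda$ has size $1/f$. So outside the disks the $j$th factor has modulus at least $cf^\delta(1+f^{\nu_j}|\lambda|)$, and
$$|D_0|\ge cf^{1/5}\Pi>|D-D_0|.$$
Each component of the union of the disks consists of at most $P$ disks. By Rouch\'e's theorem it contains equally many zeros of $D$ and $D_0$, and $D$ has no other zeros in the region.
\end{proof}

Each string has linear density $2|k|^2/\pi f$ in $k$. If $F(k)=\int e^{-ikx_1}T_0e^{-ikx_1}dx$ is not identically zero, then $\nu_1=0<\nu_2$ by Lemma \ref{split}(ii), and the first string is governed by
$$1+e^{4ik^3/3f}\Big(\frac{f}{8\pi ik}\Big)^{(d-1)/2}\frac{F(k)}{2k}=0 .$$
Setting $d=1$ gives the leading order equation of \cite{FH}. Since $L$ is arbitrary, any open set meeting either line contains a number of resonances which grows faster than $1/f$.

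\section{The number of resonances near the line $\arg z=-2\pi/3$}\label{secmany}

To gain a power of $f$ we let the number of strings grow as $f\downarrow0$. This requires a quantitative lower bound for the singular values of $\A$, which we obtain from high energy.

Fix a compact interval $I\subset(-\infty,-\|V\|_\infty-1)$ and a cube $Q=(-a,a)^d$, with $a$ large compared to $b$. For $z\in I$ let $\mathcal H\subset L^2(Q)$ be the space of solutions of $(H_{0,f}-z)v=0$ in $Q$, and let $\iota:\mathcal H\to L^2(B)$ be restriction. Lemma \ref{runge} in the Appendix says that for $1\le n\le f^{-1}\Lambda^{-2}$,
\begin{equation}\label{rungeeq}
\iota=\Gamma X+O(e^{-n}),\qquad\|X\|\le e^{Cn\Lambda^2}.
\end{equation}

We will often use the two constants theorem \cite[Section 4.3]{R}. It says that if $|g|\le C_0$ in a plane domain and $|g|\le\epsilon\le C_0$ on a subset, then the holomorphic function $g$ obeys $|g|\le\epsilon^\omega C_0^{1-\omega}$ at a point where the subset has harmonic measure $\omega$.

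\begin{proposition}\label{lower}
Let $L_0\le L\le f^{-1/2}$, with $L_0$ a large constant. There are $z_f\in I$ and an integer $N\ge cL^{d-1}$ such that $s_N(\A)\ge\exp(-CL\Lambda^4)$ at $z=z_f$.
\end{proposition}

\begin{proof}
Let $H^D$ be the Dirichlet realization of $H_f$ on $Q$, and let $T^D(z)=V-V(H^D-z)^{-1}V$. For $\xi\in(\pi/a)\mathbb Z^{d-1}$ with $|\xi|\le L/2$ put $\eta_\xi=\sqrt{L^2-\xi^2}$ and
$$v^\pm_\xi=u^0_{\pm\xi}\pm i\eta_\xi u^1_{\pm\xi},\qquad W_{\xi\xi'}(z)=\int v_\xi^-\,T^D(z)v^+_{\xi'}\,dx .$$
The $v_\xi^\pm$ are entire in $z$, and are bounded by $e^{CL}$ on $Q$ when $|z|\le10L^2$.

At $z_*=L^2+i\sqrt L$ we have $\|T^D-V\|=O(L^{-1/2})$ and $v_\xi^\pm=e^{\pm i\xi\cdot x'}(e^{\pm i\eta_\xi x_1}+O(L^{-1/2}))$, with the error depending only on $x_1$. The functions $e^{i\xi\cdot x'}$ are orthogonal on the cross section of $Q$. Hence $\|W(z_*)\|\le C$ and, in operator norm,
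$$W(z_*)=\big[\hat V(\eta_\xi-\eta_{\xi'},\xi-\xi')\big]+O(L^{-1/2}),\qquad \hat V(\zeta)=\int e^{-i\zeta\cdot x}V\,dx.$$

Since $V$ is not independent of $x'$ in $Q$, there is a lattice vector $\gamma\ne0$ for which the analytic function $\hat V(\cdot,\gamma)$ is not identically zero. For $\xi=L\omega$ and $\xi'=\xi-\gamma$ we have $\eta_\xi-\eta_{\xi'}=-\gamma\cdot\omega/\sqrt{1-\omega^2}+O(1/L)$. So at least $cL^{d-1}$ entries of the bracketed matrix have modulus at least $c$. This matrix has bounded norm, size $O(L^{d-1})$, and squared Hilbert--Schmidt norm at least $cL^{d-1}$. It follows that $s_{2N}(W(z_*))\ge c$ for some $N\asymp L^{d-1}$. Choose isometries $X_1,X_2$ defined on $\mathbb C^{2N}$ with $|\det X_1^*W(z_*)X_2|\ge c^{2N}$.

The operator $H^D$ has $O(L^d)$ eigenvalues $\lambda_j\le20L^2$, counted with multiplicity, and each contributes a pole of rank at most one to $W$. Thus
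$$g(z)=\det(X_1^*W(z)X_2)\prod_j(z-\lambda_j)$$
is holomorphic for $|z|<20L^2$, and $|g(z_*)|\ge c^{2N}$. Some circle about $0$ of radius between $5L^2$ and $10L^2$ stays at distance $L^{-d}$ from the spectrum. On it, and hence inside it, $|g|\le\exp(CL^d\log L)$. In this disk $I$ has harmonic measure at least $c/\log L$ at $z_*$. Therefore $|g(z_f)|\ge\exp(-CL^d\log^2L)$ for some $z_f\in I$. Since $\|W(z_f)\|\le e^{CL}$, this gives $s_N(W(z_f))\ge\exp(-CL\Lambda^2)$. The functions $v^+_\xi$ and $\overline{v^-_\xi}$ belong to $\mathcal H$, so
$$s_N(\iota^*T^D\iota)\ge\exp(-CL\Lambda^2).$$

To return to $T_f$, take $v\in\mathcal H$ and put $u=v-(H^D-z_f)^{-1}Vv$ and $Yv=u+R_fVu$. Here $R_f$ is compressed to $Q$. Then $Y$ is bounded on $\mathcal H$ uniformly in $f$, and $T_fYv=Vu=T^Dv$. Thus $\iota^*T^D\iota=\iota^*T_f\iota Y$, and (\ref{rungeeq}) gives
$$s_N(\iota^*T^D\iota)\le Ce^{Cn\Lambda^2}s_N(\A)+Ce^{-n}.$$
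It remains to take for $n$ a large multiple of $L\Lambda^2$.
\end{proof}

\begin{theorem}\label{many}
Let $U$ be an open set meeting the line $\arg z=-2\pi/3$. For all small $f>0$, $H_f$ has at least $cf^{-2+1/d}\Lambda^{3-4d}$ resonances in $U$, where $c>0$ depends on $V$ and $U$.
\end{theorem}

\begin{proof}
We find a large coefficient $c_p$, deduce that $D$ is large somewhere near the line, and then count zeros. Let $L=\epsilon f^{-1/d}\Lambda^{-4}$, with a small constant $\epsilon$ chosen below.

By Proposition \ref{lower} and normality, $T_fJ_f$ has at $z_f$ at least $N$ eigenvalues of modulus at least $e^{-t_0/2}$, where $t_0=CL\Lambda^4$. By Jensen's formula the maximum of $|\sum_pc_p(z_f,f)\mu^p|$ on $|\mu|=e^{t_0}$ is at least $e^{Nt_0/2}$. So $|c_p(z_f,f)|e^{pt_0}\ge2^{-p-1}e^{Nt_0/2}$ for some $p$. Since $|c_p|\le C^p$, this $p$ satisfies
\begin{equation}\label{goodp}
p\ge N/4,\qquad |c_p(z_f,f)|\ge e^{-2pt_0}.
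\end{equation}

Fix $z_0=k_0^2\in U$ on the line, so that $ik_0^3$ is imaginary. Use the local coordinate
$$w=\tfrac{4i}3(k^3-k_0^3)-\tfrac{d-1}2f\Lambda+C_1f .$$
For a small fixed $r\le1/2$ the disk $|w|\le4r$ corresponds to a subset of $U\cap S_1$. After multiplying $c_q$ by the $q$th power of a number of modulus $e^{-C_1}$, we have $D=\sum_qc_q(w)e^{qw/f}$. Choose $C_1$ so large that $|D-1|\le1/2$ for $\re w\le0$. By (\ref{cbounds}),
\begin{equation}\label{sum}
\sum_q e^{qt}\sup|c_q|\le e^{Ct^d}\quad(t\ge1),\qquad\text{and so}\qquad\log|D|\le Cf^{-d}.
\end{equation}

Apply the two constants theorem to $c_p$ in a fixed domain, relatively compact in $S_1\setminus\sigma(H)$, which contains $I$ and the disk. By (\ref{goodp}), each segment $\re w=y$, $|\im w|\le r/4$ with $0\le y\le r/4$ contains a point where $|c_p|\ge e^{-C_2pt_0}$. Take $t=2C_2t_0$ and $y=tf$, and call this point $w_1$. Then $|c_p(w_1)e^{pw_1/f}|\ge e^{pt/2}$.

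We claim that
\begin{multline}\label{extract}
\frac1{2\pi i}\int_{-ir}^{ir}D(w_1+u)e^{-pu/f}\,\frac{e^{u/2f}-e^{-u/2f}}{u}\,e^{u^2/f}du\\
=c_p(w_1)e^{pw_1/f}+O(e^{-c/f+Ct^d}).
\end{multline}
Insert the series for $D$ and indent the path to the right of $u=0$. Each term contains a factor $e^{\alpha u/f}$ with $\alpha=q-p\pm\frac12$. Move its path to the other three sides of the rectangle with vertical side $\re u=-r/2$ if $\alpha>0$, or $\re u=r/2$ if $\alpha<0$. On these sides $|e^{\alpha u/f+u^2/f}|\le e^{-c/f}$. The residues at $0$ cancel for $q>p$, and none is crossed for $q<p$. For $q=p$ one residue remains. With (\ref{sum}) this proves (\ref{extract}).

Now $t^d\le C\epsilon^d/f$, so for small $\epsilon$ the error in (\ref{extract}) is bounded. The factor multiplying $D$ in the integral has modulus at most $1/f$. Hence there is a point $w_2$ with
\begin{equation}\label{big}
\re w_2=tf,\qquad|w_2|\le3r/2,\qquad\log|D(w_2)|\ge pt/4 .
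\end{equation}

Let $\zeta_1,\dots,\zeta_n$ be the zeros of $D$ in $|w|<3r$. They have positive real parts. Write $D=e^G\prod(w-\zeta_j)$. From (\ref{sum}) and $|D(-r)|\ge1/2$, the Jensen and Borel--Carath\'eodory inequalities give $|G'|\le Cf^{-d}$ for $|w|\le5r/2$. If also $\re w\le-1/\Lambda$, then
$$|G'|=\Big|D'/D-\sum(w-\zeta_j)^{-1}\Big|\le C(n+1)\Lambda .$$
Consider the domain $|w|<5r/2$, $\re w>-1/\Lambda$. At points with $|\re w|\le1/\Lambda$ and $|w|\le3r/2$, the circular part of its boundary has harmonic measure $O(1/\Lambda)$. Since $f^{-C/\Lambda}$ is bounded, the estimate $|G'|\le C(n+1)\Lambda$ extends to these points.

They include the segment from $-\overline{w_2}$ to $w_2$. Moreover $|w_2-\zeta_j|\le|-\overline{w_2}-\zeta_j|$ and $|D(-\overline{w_2})|\le3/2$. So
$$\log|D(w_2)|\le1+Ctf(n+1)\Lambda .$$
Comparison with (\ref{big}) gives $n\ge cL^{d-1}/(f\Lambda)$, which is the assertion.
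\end{proof}

\section{What remains open}\label{remarks}

By (\ref{sum}) and Jensen's formula, a small disk centered on the line $\arg z=-2\pi/3$ contains $O(f^{-d})$ resonances. We have not been able to decide whether every $V$ attains the exponent $d$, or whether every $V$ has resonances at a fixed distance from both lines in the sector between them. The loss in Theorem \ref{many} occurs in (\ref{extract}). Once $t^d$ exceeds a constant times $1/f$, we cannot exclude cancellation between different powers of $\lambda$ in (\ref{D}). We also do not know whether $P(L)/N_L\to1$ without exception. The factor $1/3$ is what the three terms of (\ref{id}) allow. The threshold $z=0$, and the discrete set of energies excluded in Theorem \ref{strings}, are not treated here.

\section{Appendix - Approximation of solutions by Airy functions}

\begin{lemma}\label{runge}
If $a/b$ is large enough, then (\ref{rungeeq}) holds uniformly for $z=-E\in I$ and integers $1\le n\le f^{-1}\Lambda^{-2}$.
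\end{lemma}

\begin{proof}
It is enough to find a constant $K$ such that, for $h\in L^2(B)$ with $\|h\|=1$,
\begin{equation}\label{dual}
\|\Gamma^*h\|\le\delta:=e^{-Kn\Lambda^2}\quad\text{implies}\quad\|\iota^*h\|\le Ce^{-n}.
\end{equation}
Indeed, let $\Pi$ be the spectral projection of $\Gamma\Gamma^*$ for $[\delta^2,\infty)$. Then (\ref{dual}) gives $\|(1-\Pi)\iota\|\le Ce^{-n}$, while $\Pi\iota=\Gamma X$ with $\|X\|\le1/\delta$. Below, constants do not depend on $K$, and $f$ is small depending on $K$.

The functions $\alpha_i(\xi)=(h,u^i_\xi)$ are entire and locally bounded uniformly in $f$. Put
$$g(\xi)=(h,e_\xi)=\alpha_0(\xi)+m_f(E+\xi^2)\alpha_1(\xi).$$
By (\ref{rho}) the mean of $|g|^2$ over the real ball $|\xi|\le\sqrt f$ is $O(\delta^2)$. As $g$ is uniformly Lipschitz there, $|g|\le C\delta^{2/(d+1)}$ on that ball.

Fix a real unit vector $\omega$ and let $\xi=\tau\omega$ with $\tau\in\mathbb C$. The function $m_f$ is holomorphic and locally bounded, uniformly in $f$, on $\mathbb C\setminus(-\infty,0]$. A segment of length $\sqrt f$ has harmonic measure at least $c/\Lambda$. Hence
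\begin{equation}\label{gsmall}
|g(\tau\omega)|\le Ce^{-cKn\Lambda}
\end{equation}
on each compact subset of the $\tau$ plane slit along $\pm i[\sqrt E,\infty)$.

To separate $\alpha_0$ from $\alpha_1$ we cross the slit. Define $m_f^\pm$ like $m_f$, with the function $\Ai(\cdot)$ replaced by $\Ai(e^{\pm2\pi i/3}\,\cdot)$. On a small disk about $\mu=-1$ these are holomorphic, and they converge uniformly to $\mp i\sqrt{-\mu}$. The linear relation between the three Airy functions \cite[10.4.7]{AS} and their asymptotics give $m_f-m_f^\pm=O(e^{-c/f})$ on compact subsets of the half disk $\pm\im\mu>0$. Our restriction on $n$ makes this error smaller than the right side of (\ref{gsmall}).

Thus each of the two functions $\alpha_0+m_f^\pm\alpha_1$ is holomorphic and bounded in a fixed disk about $\tau=i\sqrt{E+1}$, and satisfies (\ref{gsmall}) on a fixed subdisk. By the two constants theorem both satisfy it on a concentric disk, with a smaller $c$. Subtracting, so do $\alpha_0$ and $\alpha_1$. Another application carries the bound to $|\tau|\le1$, and so to the real unit ball, since $\omega$ was arbitrary. Applying the theorem in one variable at a time then carries it to the unit polydisk.

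Let $u^i_\beta=(-i\partial_\xi)^\beta u^i_\xi|_{\xi=0}$. These are the solutions with Cauchy data $(x'^\beta,0)$ and $(0,x'^\beta)$. For $|\beta|\le n$ we have $\beta!\le e^{n\Lambda}$, so Cauchy's estimate gives, for $K$ large,
\begin{equation}\label{low}
|(h,u^i_\beta)|\le Ce^{-2n},\qquad|\beta|\le n .
\end{equation}
Also $|u^i_\xi|\le Ce^{2b|\xi|}$ on $B$. Cauchy's estimate with radii $\beta_j/2b$ gives $|u^i_\beta|\le C(2eb)^{|\beta|}$ on $B$ for all $\beta$.

Finally let $v\in\mathcal H$ have norm one, and take $\chi\in C_0^\infty(Q)$ equal to one for $|x|\le a/2$. Then $\chi v=R_f[-\Delta,\chi]v$. The kernel of $R_f$ is an integral of heat kernels along $\arg s=-\pi/4$. For real $|y|\ge a/2$ and complex $x$ in a polydisk of radius $c_da$, we have $\re((x-y)^2/s)\ge c/|s|$ on this ray. So $v$ extends to a holomorphic function bounded by $C$ on that polydisk. The Taylor coefficients $p^i_\beta$ of its Cauchy data are therefore $O((c_da)^{-|\beta|})$.

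Choose $a$ with $c_da\ge\max(1,2e^3b)$. Then $\sum p^i_\beta u^i_\beta$ converges uniformly on $B$ to a solution with the same Cauchy data as $v$, and hence to $v$. The terms with $|\beta|>n$ add up to $O(e^{-n})$. By (\ref{low}) the others contribute $O(e^{-n})$ to $(h,v)$. This proves (\ref{dual}).
\end{proof}

\end{document}
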